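# A short proof of the gluing theorem for associative submanifolds in twisted connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera proved that two asymptotically cylindrical associative submanifolds satisfying a transversality condition glue to a rigid associative submanifold of a twisted connected sum $G_2$-manifold. We give a short proof of the full theorem. It uses no weighted spaces, no Fredholm theory on noncompact manifolds and no asymptotic expansions. In their place are two inequalities on a finite cylinder, both with constant 1, which come from a scalar ordinary differential equation. The proof also bounds the inverse of the linearised operator by a multiple of the neck length.

## 1. Introduction

Let $\phi$ be a torsion-free $G_2$-structure on a 7-manifold $Y$, with metric $g_\phi$ and cross product $\times$. An oriented 3-dimensional submanifold $P$ is *associative* if $\phi|_P$ is its volume form. Its *Fueter operator* acts on normal fields by
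$$D_P=\sum_{i=1}^3 e_i\times\nabla^\perp_{e_i},$$
where $(e_i)$ is an orthonormal tangent frame. A closed associative is *rigid* if $\ker D_P=0$.

**Conventions.** Constants never depend on the neck parameter $T$. The symbol $O(\eta)$ means that a quantity and each of its derivatives are bounded by a constant times $\eta$. For a differential operator it refers to the coefficients. We identify normal bundles with $TY|_P/TP$, so they do not depend on a metric. In a tubular neighbourhood, vertical vectors then identify the normal bundle of a graph with that of the zero section.

### 1.1 The theorem

**The ambient manifolds.** Let $(Y_\pm,\phi_\pm)$ be a matching pair of asymptotically cylindrical $G_2$-manifolds. Use the matching map $f$ to identify their cross-sections with one compact Calabi–Yau 3-fold $(Z,\omega,\Omega)$. Thus $Y_\pm$ is the union of a compact set and an end $(0,\infty)\times Z$. The end has coordinate $t_\pm$, which we extend by $0$ to the compact set. For some $\delta>0$,
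$$\phi_\pm=\phi_0+O(e^{-\delta t_\pm})\ \text{ on the end},\qquad \phi_0=\pm\,dt_\pm\wedge\omega+\operatorname{Re}\Omega. \tag{1}$$

The twisted connected sum $Y_T$ is obtained by gluing the sets $Y_{T,\pm}=\{t_\pm\le T+1\}$ by the rule $t_++t_-=2T$. Its *neck* $[-T,T]\times Z$ has coordinate $t=t_+-T=T-t_-$. In this coordinate both model forms equal $dt\wedge\omega+\operatorname{Re}\Omega$.

For large $T$, Kovalev's torsion-free $G_2$-structure $\phi_T$ on $Y_T$ is exponentially close to the form obtained by cutting off $\phi_\pm$ to $\phi_0$ near $t=0$ ([K, Theorem 5.34]; see [L, Corollary 2.8] for higher derivatives). So, after decreasing $\delta$,
$$\phi_T=\phi_\pm+O(e^{-\delta T})\ \text{ on } Y_{T,\pm}. \tag{2}$$
As in [B1], this family is part of the data. Our $T$ differs from the one there by $1/2$.

**The associatives.** Let $P_\pm\subset Y_\pm$ be embedded asymptotically cylindrical associatives with the same cross-section $\Sigma\subset Z$, a closed and possibly disconnected surface. This means that, in a tubular neighbourhood of $\Sigma$ and outside a compact set, $P_\pm$ is the graph of a $t_\pm$-dependent section
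$$\alpha_\pm=O(e^{-\delta t_\pm}) \tag{3}$$
of $N\Sigma$. Here we decrease $\delta$ again if necessary. Let $P_+\#_fP_-$ be the closed manifold obtained by truncating $P_\pm$ and gluing along $\Sigma$.

The cylinder $\mathbb R\times\Sigma$ is a limit of translates of $P_\pm$, so it is associative for $\phi_0$. Its Fueter operator is $J\partial_t+D_\Sigma$, where $J=\partial_t\times$ and $D_\Sigma$ is the sum of the two terms tangent to $\Sigma$. Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker D_\Sigma$.

Let $\mathcal K_\pm$ be the space of bounded solutions of $D_{P_\pm}v=0$. Write $v[R]\in\Gamma(N\Sigma)$ for the restriction of $v$ to the slice $t_\pm=R$. The *asymptotic limit maps* are
$$\iota_\pm:\mathcal K_\pm\to\ker D_\Sigma,\qquad \iota_\pm v=\lim_{R\to\infty}\Pi\, v[R].$$
We check in Section 4 that the limit exists. In [B1] the asymptotic limit is the element of $\ker D_\Sigma$ to which $v[R]$ itself converges. Applying $\Pi$ shows that this is the same map.

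**Theorem** (Bera [B1, Theorem 5.3]). *Suppose that $\iota_+$ and $\iota_-$ are injective and that $\operatorname{im}\iota_+\cap\operatorname{im}\iota_-=0$. Then, for all sufficiently large $T$, the manifold $(Y_T,\phi_T)$ contains a closed, smooth, embedded, rigid associative submanifold $\widetilde P_T$ diffeomorphic to $P_+\#_fP_-$.*

Nothing is assumed about the deformations of $\Sigma$, which may be obstructed. We use the hypothesis in the equivalent form
$$v_\pm\in\mathcal K_\pm\ \text{ and }\ \iota_+v_+=\iota_-v_-\quad\Longrightarrow\quad v_+=0\ \text{ and }\ v_-=0. \tag{H}$$
The constructions in [B1, §§6–7] from holomorphic curves and special Lagrangians proceed by verifying this hypothesis. We do not repeat them.

### 1.2 Earlier work and what is new

Like the earlier proof, ours builds an approximate solution, inverts the linearised operator $L_T$, and applies the contraction principle. The difficulty is to bound $L_T^{-1}$ when $\ker D_\Sigma\ne0$.

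Bera follows the argument of Sá Earp and Walpuski [SW] for $G_2$-instantons and proves $\|L_T^{-1}\|\le C_\varepsilon e^{\varepsilon T}$. This uses weighted Hölder spaces, the Fredholm theory of Lockhart and McOwen [LMc] on $P_\pm$, and the exponential asymptotics of elements of $\mathcal K_\pm$. The asymptotics of $D_{P_\pm}$ and the key lemma for the quadratic estimate are imported from [B2] and [B3].

There are also general linear results on long necks.

- Langlais [L, Theorem 2.6] proves polynomial bounds for a large class of operators, again using Lockhart–McOwen theory.
- For Dirac operators whose principal part is a product on the neck, small eigenvalues were analysed by Cappell, Lee and Miller [CLM], Chen [C] and Nicolaescu [N]. The bound of order $T$ in $L^2$ under (H) is due to Chen. Nicolaescu's proof combines an estimate for the zero mode, a spectral-gap decay estimate for the other modes, and compactness in extended $L^2$ spaces.

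What is new here is the proof, which rests on two simplifications.

1. **No decay estimate for solutions is needed.** It is enough to know that a section cannot be much larger inside the neck than at its two ends, and that its zero mode is almost conserved. These are the two inequalities of Lemma 3. They replace all of the weighted theory, and neither involves the spectral gap. The zero-mode inequality is essentially the first half of Nicolaescu's "Key Estimate", and the separation of variables is classical [APS].

2. **The geometric estimates come from one formula.** After straightening the ends, $P_+$ and $P_-$ glue exactly, together with their tubular neighbourhoods. Only the ambient 4-form then varies, and the associative equation is *linear* in that form. The error estimate, the comparison of the linearisations and the quadratic estimate follow at once (Lemma 2).

We obtain $\|L_T^{-1}\|\le CT$ in ordinary Hölder norms. This order is optimal when $\ker D_\Sigma\neq0$.

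### 1.3 Standard facts used

**(A) Linear algebra** [HL, §IV]. The formula
$$\psi(a,b,c,d)=g_\phi\big((a\times b)\times c+g_\phi(b,c)\,a-g_\phi(a,c)\,b,\ d\big)$$
defines a 4-form. It is a smooth pointwise function of $\phi$, and it is parallel when $\phi$ is torsion-free. A 3-plane with basis $a,b,c$ is associative for one of its orientations if and only if $\psi(a,b,c,\cdot)=0$. An oriented orthonormal basis of an associative plane satisfies $e_1\times e_2=e_3$, and cyclically. The maps $e_i\times$ restrict to anticommuting orthogonal complex structures on the normal space.

**(S) Interior Schauder theory** [DN], [Mo, Chapter 6]. Fix $\gamma\in(0,1)$. A first-order elliptic system $L$ on balls $B'\Subset B$ satisfies
$$\|v\|_{C^{k+1,\gamma}(B')}\le C\big(\|Lv\|_{C^{k,\gamma}(B)}+\|v\|_{C^0(B)}\big).$$
The constant depends on $L$ only through its ellipticity constant and the $C^{k,\gamma}$ norms of its coefficients. By difference quotients, a $C^{1,\gamma}$ solution of a smooth, possibly nonlinear, first-order system is smooth if the linearisation at that solution is elliptic.

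**(E) Closed manifolds** [Be, Appendix], [LM, Chapter III]. A first-order elliptic operator on a closed manifold is Fredholm from $C^{1,\gamma}$ to $C^{0,\gamma}$. Its index depends only on its principal symbol, and changes sign on passing to the formal adjoint. If it is formally self-adjoint, then $L^2$ has an orthonormal basis of smooth eigensections.

## 2. Straightening the ends

We first reduce to the case $\alpha_\pm=0$.

Write points of the tubular neighbourhood as $(t_\pm,x,y)$, with $x\in\Sigma$ and $y\in N_x\Sigma$. Let $\beta(y)$ be a cut-off function supported in this neighbourhood and equal to $1$ near $y=0$. For a $t_\pm$-dependent section $\alpha$ of $N\Sigma$, put
$$\Theta[\alpha](t_\pm,x,y)=\big(t_\pm,\ x,\ y+\beta(y)\,\alpha(t_\pm,x)\big),$$
and extend by the identity. If $\sup|\alpha|$ is small, this is a diffeomorphism, because on each fibre it is the identity plus a compactly supported contraction. It takes the cylinder to the graph of $\alpha$. Near the cylinder it is a fibrewise translation, so it respects our identification of normal bundles.

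Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Fix a large number $s_0$, and define
$$\Theta_\pm=\Theta\big[\chi(t_\pm-s_0)\,\alpha_\pm\big]\ \text{ on }Y_\pm,$$
$$\Theta_T=\Theta\big[\chi(t_\pm-s_0)\,\chi(T-1-t_\pm)\,\alpha_\pm\big]\ \text{ on }Y_{T,\pm}.$$
Both formulas for $\Theta_T$ give the identity on the overlap, so $\Theta_T$ is a diffeomorphism of $Y_T$.

Replace $\phi_\pm$, $P_\pm$, $\phi_T$ by $\Theta_\pm^*\phi_\pm$, $\Theta_\pm^{-1}(P_\pm)$, $\Theta_T^*\phi_T$. This changes neither (H) nor the conclusion of the theorem. It preserves (1), because $\Theta_\pm=\mathrm{id}+O(e^{-\delta t_\pm})$ by (3). It preserves (2), because $\Theta_T=\Theta_\pm$ for $t_\pm\le T-2$, while both maps are $\mathrm{id}+O(e^{-\delta T})$ for $T-2\le t_\pm\le T+1$.

After subtracting $s_0+1$ from $t_\pm$ and from $T$, we may therefore assume that
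$$P_\pm\cap\{t_\pm>0\}=(0,\infty)\times\Sigma .$$
The pieces $P_\pm\cap Y_{T,\pm}$ now fit together to form a closed embedded submanifold
$$M_T\subset Y_T,\qquad M_T\cong P_+\#_fP_-.$$
It is oriented, since by (1) both pieces induce on the neck the orientation given by $\phi_0$. Define $r:M_T\to[0,T]$ by $r=T-|t|$ on the neck and $r=0$ elsewhere.

Choose metrics on $Y_\pm$ equal to the product metric $g_{\phi_0}$ on the ends. They glue to a metric on $Y_T$. We call all these metrics $h$, and use them to define the Hölder norms $\|\cdot\|_{k,\gamma}$.

## 3. The equation

Let $M$ be one of $P_\pm$, $\mathbb R\times\Sigma$ or $M_T$, and let $N$ be its normal bundle. The normal exponential map of $h$ identifies a tube around $M$ with a disc bundle in $N$, of radius independent of $T$. These identifications agree wherever the manifolds overlap.

Each $M$ is covered by finitely many fixed charts and by $t$-translates of finitely many others, with $N$ orthonormally trivialised over each. Estimates made in these charts are therefore uniform in $T$.

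Let $\psi$ be any 4-form on the tube. A small section $u$ of $N$ is a map from $M$ into the tube. Following [M] and [B1], define a section $F_\psi(u)$ of $N$ by
$$h\big(F_\psi(u),w\big)=\psi(u_*e_1,u_*e_2,u_*e_3,w),\qquad w\in N_x. \tag{4}$$
Here $(e_i)$ is an oriented $h$-orthonormal basis of $T_xM$, and on the right $w$ is a vertical vector at $u(x)$.

The next lemma is McLean's computation [M]. We include the proof.

**Lemma 1.** *Let $\psi$ be the 4-form of a torsion-free $G_2$-structure $\phi$, and let $Q$ be the graph of $u$.*

*(i) $F_\psi(u)=0$ if and only if $Q$, suitably oriented, is associative.*

*(ii) If this holds and $u$ is smooth, then*
$$h\big(dF_\psi(u)v,w\big)=\kappa\,g_\phi(D_Qv^\perp,w^\perp).$$
*Here $\perp$ denotes the $g_\phi$-normal component along $Q$, and $\kappa=\phi(u_*e_1,u_*e_2,u_*e_3)$ is nowhere zero. In particular, $dF_\psi(u)$ is elliptic and has the same kernel as $D_Q$.*

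*Proof.* (i) The covector $\psi(u_*e_1,u_*e_2,u_*e_3,\cdot)$ always vanishes on $TQ$. So it is zero if and only if it vanishes on vertical vectors. Now apply (A).

(ii) Let $j_s$ be any variation of the inclusion of $Q$, with velocity $X$ at $s=0$. Let $(\epsilon_i)$ be an oriented $g_\phi$-orthonormal basis of $T_pQ$, and let $w_s$ be a vector at $j_s(p)$ with $w_0=w$. Since $\nabla\psi=0$ and $\psi(\epsilon_1,\epsilon_2,\epsilon_3,\cdot)=0$, fact (A) gives
$$\frac{d}{ds}\Big|_{s=0}\psi(j_{s*}\epsilon_1,j_{s*}\epsilon_2,j_{s*}\epsilon_3,w_s)=\sum_{\rm cyclic}\psi(\epsilon_2,\epsilon_3,\nabla_{\epsilon_1}X,w)=\sum_i g_\phi\big(\epsilon_i\times(\nabla_{\epsilon_i}X)^\perp,w\big).$$
The right side is linear in $X$. It vanishes when $X$ is tangent to $Q$, since the variation can then be taken inside $Q$. Hence it equals $g_\phi(D_QX^\perp,w^\perp)$. Apply this to the variation $u+sv$, and use $u_*e_1\wedge u_*e_2\wedge u_*e_3=\kappa\,\epsilon_1\wedge\epsilon_2\wedge\epsilon_3$. ∎

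Let $\psi_\pm,\psi_0,\psi_T$ be the 4-forms of $\phi_\pm,\phi_0,\phi_T$. They satisfy the same estimates (1) and (2) as the 3-forms. Let $F_\pm,F_0,F_T$ be the corresponding maps (4) on $P_\pm$, $\mathbb R\times\Sigma$, $M_T$, and let $L_\pm,L_0,L_T$ be their derivatives at $0$.

By Lemma 1, $F_\pm(0)=0$, and $\mathcal K_\pm$ is the bounded kernel of $L_\pm$. On the cylinder $h=g_{\phi_0}$, so $L_0=J\partial_t+D_\Sigma$.

**Lemma 2.** *There are $\rho,C>0$ such that the following hold for large $T$.*

*(a) $\|F_T(0)\|_{0,\gamma}\le Ce^{-\delta T}$.*

*(b) $L_T=L_\pm+O(e^{-\delta T})$ on $P_\pm\cap Y_{T,\pm}$, and $L_\pm=L_0+O(e^{-\delta t_\pm})$ on the ends. Hence $L_T=L_0+O(e^{-\delta r})$ on the neck.*

*(c) $F_T$ is a smooth map from $\{\|u\|_{1,\gamma}<\rho\}$ to $C^{0,\gamma}$, and $\|dF_T(u)-L_T\|\le C\|u\|_{1,\gamma}$ in operator norm.*

*(d) $L_T:C^{1,\gamma}\to C^{0,\gamma}$ is Fredholm of index zero, and*
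$$\|v\|_{1,\gamma}\le C\big(\|L_Tv\|_{0,\gamma}+\sup|v|\big).$$

*Proof.* In a chart, (4) reads
$$F_\psi(u)=\Phi_\psi(x,u,\partial u).$$
Here $\Phi_\psi(x,y,p)$ is a polynomial of degree at most three in $p$. Its coefficients are components of $\psi(x,y)$ multiplied by fixed smooth functions of $x$. Thus $\Phi_\psi$ is linear in $\psi$, and $\|\Phi_\psi\|_{C^k}\le C_k\|\psi\|_{C^k}$ on the set $|p|\le1$.

By linearity, $F_T-F_\pm=F_{\psi_T-\psi_\pm}$ and $F_\pm-F_0=F_{\psi_\pm-\psi_0}$. So (a) and (b) follow from (1), (2) and $F_\pm(0)=0$.

The function $\Phi=\Phi_{\psi_T}$ is bounded in every $C^k$, uniformly in $T$, so composition with it is a smooth map of Hölder spaces. The coefficients of $dF_T(u)-L_T$ are
$$\Big(\int_0^1\partial^2_{(y,p)}\Phi(x,su,s\,\partial u)\,ds\Big)\cdot(u,\partial u).$$
The integral is uniformly bounded in $C^{0,\gamma}$, which proves (c).

By Lemma 1 and (b), the operators $L_\pm$ and $L_T$ are uniformly elliptic with uniformly bounded coefficients. So (S) gives the inequality in (d). By (4), the first-order part of $h(L_Tv,w)$ is
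$$\sum_{\rm cyclic}\psi_T(e_2,e_3,\partial_{e_1}v,w).$$
Its coefficient matrices are skew-symmetric, so $L_T$ and its formal adjoint have the same principal symbol. By (E), the index equals its own negative. ∎

## 4. The linear estimate

Write $\|\cdot\|_\Sigma$ for the $L^2$ norm on $\Sigma$.

**Lemma 3.** *Let $v$ be a $C^1$ section of $N$ over $[a,b]\times\Sigma$, and put $E=\int_a^b\|(L_0v)(s)\|_\Sigma\,ds$. Then*
$$\|\Pi v(b)-\Pi v(a)\|_\Sigma\le E, \tag{5}$$
$$\|v(t)\|_\Sigma\le\|v(a)\|_\Sigma+\|v(b)\|_\Sigma+E\qquad(a\le t\le b). \tag{6}$$

*Proof.* Write $L_0=J(\partial_t-A)$, where $A=JD_\Sigma$. By (A), the map sending $e\in T\Sigma$ to $J\circ(e\times)$ is a skew-symmetric Clifford multiplication on $N\Sigma$. It is parallel, because $\partial_t$ and $\times$ are. So $A$ is a Dirac operator on $\Sigma$. In particular it is elliptic and formally self-adjoint, and $\ker A=\ker D_\Sigma$.

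Put $q=\partial_tv-Av$, so that $|q|=|L_0v|$. Expand $v$ and $q$ in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_k$. The coefficients satisfy
$$v_k'=\lambda_kv_k+q_k .$$
The equations with $\lambda_k=0$ say that $(\Pi v)'=\Pi q$. This gives (5).

For every $k$ and every $\tau\in[a,b]$,
$$v_k(t)=e^{\lambda_k(t-\tau)}v_k(\tau)+\int_\tau^te^{\lambda_k(t-s)}q_k(s)\,ds .$$
Take $\tau=a$ if $\lambda_k\le0$, and $\tau=b$ if $\lambda_k>0$. All the exponentials are then at most $1$, so
$$|v_k(t)|\le|v_k(a)|+|v_k(b)|+\int_a^b|q_k(s)|\,ds .$$
Taking the $\ell^2$ norm in $k$ and using Minkowski's inequality gives (6). ∎

If $v\in\mathcal K_\pm$, then all derivatives of $v$ are bounded by (S). So $L_0v=(L_0-L_\pm)v=O(e^{-\delta t_\pm})$. By (5), $\Pi v[R]$ is Cauchy as $R\to\infty$. This justifies the definition of $\iota_\pm$.

**Proposition 4.** *Assume (H). For large $T$, the operator $L_T:C^{1,\gamma}\to C^{0,\gamma}$ is invertible and $\|L_T^{-1}\|\le CT$.*

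*Proof.* Since the index is zero, it suffices to prove $\|v\|_{1,\gamma}\le CT\|L_Tv\|_{0,\gamma}$ for large $T$. If this fails, there are $T_n\to\infty$ and sections $v_n$ over $M_{T_n}$ with
$$\|v_n\|_{1,\gamma}=1,\qquad \varepsilon_n:=T_n\|L_{T_n}v_n\|_{0,\gamma}\to0 .$$
By Arzelà–Ascoli, a subsequence converges in $C^1$ on compact subsets of $P_\pm$ to sections $v_\pm\in C^{1,\gamma}$. By Lemma 2(b), $L_\pm v_\pm=0$. Thus $v_\pm\in\mathcal K_\pm$.

Fix $R>0$. We apply Lemma 3 to $v_n$ on the cylinder
$$\{r\ge R\}=[R-T_n,\ T_n-R]\times\Sigma .$$
Its ends are the slices $t_\pm=R$, on which $v_n$ converges to $v_\pm[R]$. By Lemma 2(b), the quantity $E$ satisfies
$$E\le C\int_{R-T_n}^{T_n-R}\Big(\frac{\varepsilon_n}{T_n}+e^{-\delta(T_n-|t|)}\Big)dt\le C'\big(\varepsilon_n+e^{-\delta R}\big),$$
with $C'$ independent of $n$ and $R$.

*The limits vanish.* Letting $n\to\infty$ in (5) gives
$$\|\Pi v_+[R]-\Pi v_-[R]\|_\Sigma\le C'e^{-\delta R}.$$
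Letting $R\to\infty$ gives $\iota_+v_+=\iota_-v_-$. By (H), $v_\pm=0$. Hence $v_n\to0$ uniformly on $\{r\le R\}$ for every $R$.

*Nothing remains on the neck.* Together with (6), this gives
$$\limsup_{n\to\infty}\ \sup_{|t|\le T_n}\|v_n(t)\|_\Sigma\le C'e^{-\delta R}.$$
Since $R$ is arbitrary, the left side is zero. The $v_n$ are uniformly Lipschitz, and uniformly Lipschitz sections over $\Sigma$ that tend to zero in $L^2$ tend to zero uniformly. Therefore $\sup_{M_{T_n}}|v_n|\to0$.

Now Lemma 2(d) gives $\|v_n\|_{1,\gamma}\to0$, a contradiction. ∎

## 5. Proof of the theorem

**Existence.** Put
$$G(u)=u-L_T^{-1}F_T(u).$$
By Lemma 2(a), Lemma 2(c) and Proposition 4, there is a constant $C_1$ with
$$\|G(0)\|_{1,\gamma}\le C_1Te^{-\delta T},\qquad \|dG(u)\|=\big\|L_T^{-1}\big(L_T-dF_T(u)\big)\big\|\le C_1T\|u\|_{1,\gamma}.$$
Let $B$ be the closed ball of radius $1/(2C_1T)$ about $0$ in $C^{1,\gamma}$. For large $T$, this radius is less than $\rho$ and more than $2\|G(0)\|_{1,\gamma}$. Since $\|dG\|\le\frac12$ on $B$, the map $G$ is a contraction of $B$ into itself. So $F_T$ has exactly one zero $u_T$ in $B$, and
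$$\|u_T\|_{1,\gamma}\le2C_1Te^{-\delta T}. \tag{7}$$

**Smoothness.** By (7), the coefficients of $dF_T(u_T)$ are uniformly close to those of $L_T$. So this operator is elliptic for large $T$, and $u_T$ is smooth by (S). Its graph $\widetilde P_T$ is a closed embedded submanifold of $Y_T$, diffeomorphic to $M_T\cong P_+\#_fP_-$. It is associative by Lemma 1(i).

**Rigidity.** The operator
$$dF_T(u_T)=L_T\big(1-dG(u_T)\big)$$
is invertible, because $\|dG(u_T)\|\le\frac12$. By Lemma 1(ii), $\ker D_{\widetilde P_T}=0$. ∎

## 6. Remarks

**Uniqueness.** The proof shows that $\widetilde P_T$ is the only associative graph over $M_T$ of $C^{1,\gamma}$ norm at most $1/(2C_1T)$. The corresponding radius in [B1] is exponentially small in $T$.

**Higher derivatives.** Fact (S) and Proposition 4 give $\|v\|_{k+1,\gamma}\le C_kT\|L_Tv\|_{k,\gamma}$ for every $k$. Parts (a) and (c) of Lemma 2 hold in these norms with the same proof. For large $T$ the contraction can therefore be run in $C^{k+1,\gamma}$, and by uniqueness its fixed point is $u_T$. Hence $\|u_T\|_{k+1,\gamma}\le C_k'Te^{-\delta T}$ for each $k$ and all large $T$.

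**The factor $T$ is optimal.** Suppose $0\ne\xi\in\ker D_\Sigma$. Choose $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta(0)=1$, and put $v=\zeta(t/T)\,\xi$. Then $\sup|v|\ge\sup|\xi|$, while $\|L_Tv\|_{0,\gamma}\le C/T$ by Lemma 2(b).
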